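\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
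\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Exposed merging of arbitrary positive maps]{Exposed merging of arbitrary
positive maps: every positive map on a matrix algebra is a corner of an exposed one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marciniak and Rutkowski merged an extremal completely positive map and an
extremal completely copositive map into an exposed positive map on
$B(\cK_1\oplus\cK_2\oplus\bC)$. We show that, with the same domain and a larger
third summand in the range, any two positive maps can be merged into an exposed
nondecomposable map. More generally, every positive map from $\bM_m(\bC)$ into
$\bM_n(\bC)$, $m\geq2$, is a corner of an exposed positive map from
$\bM_{m+1}(\bC)$ into $\bM_N(\bC)$ with $N\leq 7n+18m^2$. The number $m+1$ cannot
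be lowered. The new map has the zeros of the old one and only finitely many
others. As an application, every exposed face of the cone of separable operators
becomes a maximal face in higher dimensions after adjoining finitely many
independent rays.
\end{abstract}

\maketitle

\section{Introduction}

Positive maps on matrix algebras are studied both in operator theory and in
quantum information, where they detect entanglement. Their systematic
investigation goes back to St{\o}rmer \cite{Sto}, but a general description is
still missing. They form a convex cone, so one naturally looks for its extremal
rays. By the theorem of Straszewicz \cite{Stra}, these are limits of exposed rays,
and one may hope that exposed maps have a simpler form than general ones.

The basic examples are the maps
\begin{equation}\label{e:ad}
X\mapsto AXA^*,\qquad\qquad X\mapsto AX^{\mathrm t}A^*,
\end{equation}
which are exposed by \cite{M2}. There are no other extremal maps between
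$\bM_2(\bC)$ and $\bM_2(\bC)$ or $\bM_3(\bC)$ \cite{Sto,W1}. Nondecomposable
exposed maps have been found among variants of the Choi map \cite{HK1}, of the
Robertson map \cite{SC} and of an example of Woronowicz \cite{W2,HK2}, and a further
one comes from the work of Miller and Olkiewicz \cite{MO}. Extremal maps with
finitely many zeros were found numerically in \cite{HHMS}. Recently Netzer
\cite{Net} used extremal maps and the method of Woronowicz to show that for no $d$
are all positive maps on $\bM_2(\bC)$ sums of compressions of positive maps into
$\bM_d(\bC)$.

Two earlier results produce special positive maps which contain \emph{given} ones.
Woronowicz \cite{W2} proved that every positive map is a restriction of a
nonextendible one. The larger map acts on a possibly infinite dimensional space
and need not span an extremal ray. Marciniak and Rutkowski \cite{MR} introduced the
merging of $\phi_i:B(\cK_i)\to B(\cH_i)$, $i=1,2$. This is a map from
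$B(\cK_1\oplus\cK_2\oplus\bC)$ into $B(\cH_1\oplus\cH_2\oplus\bC)$ which has
$\phi_1$ and $\phi_2$ as diagonal corners. Their main result
\cite[Theorem 4.2]{MR} gives an exposed merging when $\phi_1$ and $\phi_2$ are of
the first and the second type in \eqref{e:ad}, respectively.

Our purpose is to remove all assumptions on $\phi_1$ and $\phi_2$. The formula of
\cite{MR} cannot achieve this (Remark \ref{r:MR}). We keep its domain and enlarge
the third summand of its range. Then every pair of positive maps has an exposed
merging (Theorem \ref{t:pair}). This follows from our main result, Theorem
\ref{t:main}: \emph{every} positive map between matrix algebras is a corner of an
exposed map whose input space has one more dimension. The output dimension is
bounded in terms of the two given dimensions only.

Section 2 fixes the notation and recalls a criterion for exposedness. In Section 3
we prove a perturbation lemma and construct maps on $\bM_2(\bC)$ with many more
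isolated zeros than exposedness requires. In Section 4 the spare zeros are used to
attach an arbitrary positive map, and we show that the additional input dimension
is necessary. Section 5 contains applications to separable states and to maps with
a value of rank one.

\section{Notation, definitions and auxiliary results}

All Hilbert spaces are nonzero and finite dimensional, and inner products are
linear in the second variable. For a linear map $\phi:B(\cK)\to B(\cH)$ and a
vector $x\in\cK$ with coordinates $x_i$ in an orthonormal basis $(e_i)$, we write
\[
\phi[x]=\phi(xx^*)=\sum_{i,j}x_i\bar x_j\,\phi_{ij},\qquad
\phi_{ij}=\phi(e_i^{}e_j^*).
\]
Every matrix polynomial of this shape comes from exactly one linear map, and we
shall often define maps in this way. The map $\phi$ is \emph{positive} if
$\phi[x]\geq0$ for all $x$. A \emph{zero} of a positive map is a pair $(x,y)$ of
nonzero vectors with $\la y,\phi[x]y\ra=0$, or equivalently $\phi[x]y=0$. Zeros are
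counted up to scalar factors in $x$ and $y$. We call $\phi$ a \emph{corner} of
$\Phi$ if $\phi(X)=W^*\Phi(VXV^*)W$ for some isometries $V$ and $W$.

Let $\bS(\cK,\cH)$ be the cone of separable operators, generated by the products
$xx^*\otimes yy^*$. It is dual to the cone of positive maps under the pairing
$\la\phi,X\otimes Y\ra=\Tr(\phi(X)Y)$ (cf.\ \cite{EK}). Its exposed faces are the
sets
\[
\{\phi\}'=\{Z\in\bS(\cK,\cH):\la\phi,Z\ra=0\}
\]
with $\phi$ positive, and $\{\phi\}'$ is generated by the zeros of $\phi$. A nonzero
positive map $\phi$ is \emph{exposed} if, for some $Z\in\bS(\cK,\cH)$, the positive
maps annihilating $Z$ are exactly the nonnegative multiples of $\phi$. An exposed
map is \emph{extremal}, that is, it spans an extremal ray. Sums of maps
\eqref{e:ad} are called \emph{decomposable}.

\begin{defi}
Let $\cZ=(x_p,y_p)_p$ be a finite nonempty family of pairs of nonzero vectors,
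with $y_p\in\bC^N$. A \emph{relation} of $\cZ$ is a function
$r[x]=\sum_{i,j}x_i\bar x_jr_{ij}$, where the $r_{ij}$ are rows of length $N$, such
that $r[x_p]y_p=0$ for all $p$. The complex space of relations is denoted by
$\cR(\cZ)$. The family $(y_p)_p$ is \emph{rigid} if the only operators on $\bC^N$
having every $y_p$ as an eigenvector are the scalars.
\end{defi}

A rigid family spans $\bC^N$, since otherwise some nonzero operator would vanish on
it.

\begin{remark}\label{r:open}
Neither $\dim\cR(\cZ)$ nor rigidity changes if we apply one invertible operator to
all $x_p$ and another to all $y_p$. Moreover, $\cR(\cZ)$ and
$\{S:y_p\wedge Sy_p=0\text{ for all }p\}$ are kernels of linear maps which depend
continuously on $\cZ$. Hence an upper bound for $\dim\cR(\cZ)$, as well as rigidity,
passes from $\cZ$ to all sufficiently close families.
\end{remark}

The next lemma is a form of the strong spanning criterion of Woronowicz \cite{W2}
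and of Chru\'sci\'nski and Sarbicki \cite{CS}. We repeat their argument, with
rigidity in place of irreducibility.

\begin{lem}\label{l:crit}
Let $\Phi:B(\cK)\to\bM_N(\bC)$ be a positive map such that $\Phi[x]$ is invertible
for some $x$. Let $\cZ=(x_p,y_p)_p$ satisfy $\ker\Phi[x_p]=\bC y_p$ for all $p$.
If $\dim\cR(\cZ)\leq N$, then the relations of $\cZ$ are exactly the functions
$\sigma\Phi[x]$, where $\sigma$ is a constant row. If in addition $(y_p)_p$ is
rigid, then $\Phi$ is exposed.
\end{lem}

\begin{proof}
The functions $\sigma\Phi[x]$ form an $N$-dimensional space of relations, which
gives the first claim. Let a positive map $\Psi$ annihilate
$\sum_px_p^{}x_p^*\otimes y_p^{}y_p^*$. Then $\Psi[x_p]y_p=0$ for all $p$, so each
row of $\Psi[x]$ is a relation. Thus $\Psi[x]=S\Phi[x]$ with a constant matrix $S$.
As $\Psi[x]$ is Hermitian,
\[
\Phi[x_p]S^*y_p=S\Phi[x_p]y_p=0.
\]
Therefore each $y_p$ is an eigenvector of $S^*$, and $S$ is a scalar.
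\end{proof}

\section{Positive maps with isolated zeros}

\subsection{Simple contacts}
We shall perturb positive maps without losing their zeros. The zeros which allow
this are those called quadratic in \cite{HHMS}. It is convenient to describe them
by eigenvalues.

\begin{defi}
Let $M$ be a smooth function on a manifold with values in the Hermitian matrices,
and let $\lambda$ be its least eigenvalue. A point $\xi$ is a \emph{simple contact}
of $M$ if $\lambda(\xi)=0$, this eigenvalue has multiplicity one, and $\xi$ is a
critical point of $\lambda$ with positive definite Hessian.
\end{defi}

Near a point where the least eigenvalue is zero and simple, $\lambda$ is smooth and
$\det M$ is $\lambda$ times a smooth positive function. So the last condition may be
imposed on $\det M$ instead of $\lambda$. Consequently, $M$ and $T^*MT$ have the same
simple contacts whenever $T$ is smooth with invertible values. We regard $\Phi[x]$
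as a function on projective space by taking $\|x\|=1$. By the preceding comment,
simple contacts with $x_0\neq0$ may also be tested with the normalization $x_0=1$.

\begin{lem}\label{l:pert}
Let $\cX$ be a compact subset of a manifold and let $\cQ$ be a finite dimensional
real vector space. Let $M(\tau,Q,\xi)$ be a Hermitian matrix depending smoothly on
$\tau\in\bR$, $Q\in\cQ$ and a point $\xi$ of the manifold. Assume that:
\begin{enumerate}[(i)]
\item $M(0,0,\cdot)$ is positive definite on $\cX$, except at finitely many interior
points $\xi_p$, $p\in I$, which are simple contacts with unit kernel vectors $y_p$;
\item the differential at $Q=0$ of
$Q\mapsto\big(\la y_p,M(0,Q,\xi_p)y_p\ra\big)_{p\in I}$ maps $\cQ$ onto $\bR^I$.
\end{enumerate}
Then for small $\tau$ there is $Q(\tau)$ such that $M(\tau,Q(\tau),\cdot)$ is
positive definite on $\cX$, except at simple contacts $\xi_p(\tau)$, $p\in I$, with
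unit kernel vectors $y_p(\tau)$. These can be chosen so that $Q(\tau)\to0$,
$\xi_p(\tau)\to\xi_p$ and $y_p(\tau)\to y_p$ as $\tau\to0$.
\end{lem}

\begin{proof}
Let $\lambda(\tau,Q,\xi)$ be the least eigenvalue. Choose disjoint open coordinate
balls $O_p\subset\cX$ around the points $\xi_p$ so that, for all small $(\tau,Q)$,
this eigenvalue is simple and has positive definite Hessian in $\xi$ throughout
$O_p$. The implicit function theorem gives a critical point
$\xi_p(\tau,Q)\in O_p$ depending smoothly on $(\tau,Q)$. By strict convexity it is
the only minimum point in $O_p$. Put
\[
v_p(\tau,Q)=\lambda\big(\tau,Q,\xi_p(\tau,Q)\big).
\]
Then $v_p(0,0)=0$. Since $\xi_p$ is critical, the formula for the derivative of a
simple eigenvalue shows that the differential of $(v_p)_p$ with respect to $Q$ at
$(0,0)$ is the one in (ii). A second use of the implicit function theorem, on a
complement of the kernel of this differential, gives $Q(\tau)\to0$ with
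$v_p(\tau,Q(\tau))=0$ for all $p$. On the compact set
$\cX\setminus\bigcup_pO_p$ the eigenvalue stays positive for small $\tau$. Finally,
the spectral projection of a simple eigenvalue is continuous, which gives
$y_p(\tau)\to y_p$ for a suitable choice of phases.
\end{proof}

\subsection{A family of positive maps from $\bM_2(\bC)$ into $\bM_{2k}(\bC)$}
Fix $k\geq3$. Put
\[
I=\{1,\dots,k\}\times\bZ_{2k},\qquad
I_l=\{3l-2,3l-1,3l\}\times\bZ_{2k}\quad(1\leq l\leq k/3).
\]
Coordinates in $\bC^2$ are denoted by $x_0,x_1$.

\begin{thm}\label{t:seed}
There are a positive map $\Lambda:\bM_2(\bC)\to\bM_{2k}(\bC)$, distinct numbers
$t_p\in\bC$ and unit vectors $y_p\in\bC^{2k}$, $p\in I$, such that:
\begin{enumerate}[(i)]
\item $\Lambda[x]$ is positive definite on the projective line, except at the points
$[1:t_p]$, which are simple contacts with kernels $\bC y_p$; in particular
$\Lambda_{11}$ is invertible;
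\item the matrices $y_p^{}y_p^*$, $p\in I$, are linearly independent;
\item for every $l$, the relations of $((1,t_p),y_p)_{p\in I_l}$ are exactly the
functions $\sigma\Lambda[x]$, and $(y_p)_{p\in I_l}$ is rigid;
\item $\rank(\Lambda_{10}-\mu\Lambda_{11})\geq k$ and
$\rank(\Lambda_{01}-\mu\Lambda_{11})\geq k$ for all $\mu\in\bC$.
\end{enumerate}
\end{thm}

By Lemma \ref{l:crit}, $\Lambda$ is exposed. The existence of extremal maps on
$\bM_2(\bC)$ with arbitrarily large range is known from \cite{Net}. What we need
is the surplus of zeros: each of the disjoint groups $I_l$ already determines
$\Lambda$. We obtain $\Lambda$ by perturbing a sum of squares. This device goes back
to Hilbert, and it was applied to positive maps in \cite{KMSZ}.

We first describe the limiting position of the zeros. For $x\in\bC^2$ let
\begin{equation}\label{e:y}
z(x)=\big(x_0^{2(k-1-a)}x_1^{2a}\big)_{a=0}^{k-1},\qquad
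y(x)=\big(\bar x_0z(x),\,\bar x_1z(x)\big)\in\bC^k\oplus\bC^k .
\end{equation}
We write $y(t)$ for $y(1,t)$. Its coordinates are $t^{2a}$ and $t^{2a}\bar t$,
$0\leq a<k$. Let $\omega=e^{\pi\mathrm i/k}$, and put $s_p=\sqrt c\,\omega^j$ for
$p=(c,j)\in I$.

\begin{lem}\label{l:grid}
\begin{enumerate}
\item The matrices $y(s_p)y(s_p)^*$, $p\in I$, are linearly independent.
\item The family $((1,s_p),y(s_p))_{p\in I_l}$ has a $2k$-dimensional space of
relations.
\item The family $(y(s_p))_{p\in I_l}$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
At $t=r\omega^j$, $r>0$, the monomial $t^a\bar t^{\,b}$ equals
$r^{a+b}\omega^{j(a-b)}$. We shall use the fact that a square matrix $(r_i^{e_j})$
with distinct $r_i>0$ and distinct integers $e_j\geq0$ is invertible, by Descartes'
rule of signs.

(1) The entries of $y(t)y(t)^*$ are the monomials $t^a\bar t^{\,b}$ with
$0\leq a,b\leq2k-1$. Among them we find $r^{|w|+2d}\omega^{jw}$ for all
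$-k<w\leq k$ and $0\leq d<k$. Thus each character of $\bZ_{2k}$ occurs with $k$
different powers of $r$. Hence the entries span all functions on the $2k^2$ points
$s_p$, which is equivalent to the claim.

(2) Multiplying the coordinates of $y(t)$ by $1,t,\bar t,t\bar t$, we get the
monomials $t^a\bar t^{\,b}$ with $0\leq a\leq2k-1$ and $0\leq b\leq2$. Given
$w\in\bZ_{2k}$ and $b$, exactly one $a$ satisfies $a-b\equiv w$. The three exponents
$a+b\equiv w+2b\pmod{2k}$ obtained for $b=0,1,2$ are distinct, because $k\geq3$. So
these monomials span all functions on the $6k$ points $s_p$, $p\in I_l$. The space
of all functions $r[x]$ has dimension $8k$, and the relations have dimension
$8k-6k$.

(3) The coordinates of $y(r\omega^j)$ can be labelled by $w\in\bZ_{2k}$ so that they
read $r^{e(w)}\omega^{jw}$. Here $e(2a)=2a$ and $e(2a-1)=2a+1$ for $0\leq a<k$, so
$e$ is injective. Let $D_r=\diag(r^{e(w)})$, and suppose that all $y(s_p)$,
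$p\in I_l$, are eigenvectors of $S$. For each of the three radii $r$ belonging to
$I_l$, the matrix $D_r^{-1}SD_r$ is diagonal in the Fourier basis, hence circulant.
That is, for every $d\in\bZ_{2k}$ the number
\[
S_{w,w+d}\;r^{e(w+d)-e(w)}
\]
does not depend on $w$. If it is nonzero, a comparison of two radii shows that
$e(w+d)-e(w)$ does not depend on $w$. Summation over $w$ shows that this difference
is zero, so $d=0$. Thus $S$ is diagonal, with equal diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seed}]
Define Hermitian matrices $\alpha[x]$ and $\beta[x]$ through their quadratic forms
at $y=(v,w)\in\bC^k\oplus\bC^k$:
\begin{align*}
\la y,\alpha[x]y\ra&=\|\bar x_0w-\bar x_1v\|^2,\\
\la y,\beta[x]y\ra&=\sum_{a=0}^{k-2}\Big(|x_0|^2|v_{a+1}|^2+|x_1|^2|w_a|^2
-2\Re\,(x_1\bar x_0\bar w_{a+1}v_a)\Big).
\end{align*}
For $x\neq0$ the kernel of $\alpha[x]$ consists of the vectors
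$y=(\bar x_0z,\bar x_1z)$, $z\in\bC^k$. For such a vector,
\[
\la y,\beta[x]y\ra=\sum_{a=0}^{k-2}|x_0^2z_{a+1}-x_1^2z_a|^2 .
\]
So the compression of $\beta[x]$ to $\ker\alpha[x]$ is positive semidefinite, and
its kernel is the line $\bC y(x)$.

Next, consider the polynomial
\[
q(t)=|t^k-\bar t^{\,k}|^2+\prod_{c=1}^k(|t|^2-c)^2 .
\]
In polar coordinates it equals $4r^{2k}\sin^2k\theta+\prod_c(r^2-c)^2$. Hence it is
nonnegative, it vanishes exactly at the points $s_p$, and its Hessian is positive
definite there. It has degree at most $2k$ in each of $t$ and $\bar t$. Every
monomial with these degree bounds is an entry of $y(t)y(t)^*$ multiplied by one of
$1,t,\bar t,t\bar t$. Therefore there is a linear map
$\gamma:\bM_2(\bC)\to\bM_{2k}(\bC)$ with
\[
\la y(t),\gamma[1,t]\,y(t)\ra=q(t).
\]
Since $q$ is real, we may replace $\gamma[x]$ by its Hermitian part. The function
$\la y(x),\gamma[x]y(x)\ra$ is homogeneous of degree $2k$ in $x$ and of degree $2k$
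in $\bar x$. Its value at $x=(0,1)$ is thus the coefficient of $|t|^{4k}$ in $q$,
which is $1$.

For $\tau\in\bR$ and Hermitian $Q\in\bM_{2k}(\bC)$ put
\begin{equation}\label{e:Lambda}
\Lambda_{\tau,Q}[x]=\alpha[x]+\tau^4\beta[x]+\tau^6\big(\gamma[x]+|x_0|^2Q\big).
\end{equation}
Let $P_0,P_1,P_2$ be the orthogonal projections onto $\bC y(x)$,
$\ker\alpha[x]\ominus\bC y(x)$ and $(\ker\alpha[x])^\perp$. They are smooth
functions on the projective line. For $\|x\|=1$ and $\tau\neq0$ define
\[
T_\tau=P_0+\tau P_1+\tau^3P_2,\qquad
M(\tau,Q,x)=\tau^{-6}\,T_\tau\Lambda_{\tau,Q}[x]T_\tau .
\]
We have $T_\tau\alpha[x]T_\tau=\tau^6\alpha[x]$. Since
$(P_0+P_1)\beta[x]P_0=0$, we also have
$T_\tau\beta[x]T_\tau=\tau^2P_1\beta[x]P_1+O(\tau^3)$. Hence $M$ is a polynomial in
$\tau$, and
\[
M(0,Q,x)=P_0\big(\gamma[x]+|x_0|^2Q\big)P_0+P_1\beta[x]P_1+\alpha[x].
\]
This operator is block diagonal. The last two blocks are positive definite on the
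ranges of $P_1$ and $P_2$. The first block is a scalar, which is positive at $[0:1]$
and is equal to
\[
\frac{q(t)+\la y(t),Qy(t)\ra}{(1+|t|^2)\,\|y(t)\|^2}
\]
at $[1:t]$. So assumption (i) of Lemma \ref{l:pert} holds on the whole projective
line, with contacts $[1:s_p]$. Assumption (ii) follows from Lemma \ref{l:grid}(1).

Take $\Lambda=\Lambda_{\tau,Q(\tau)}$ with $\tau>0$ small. As $T_\tau$ is
invertible, $\Lambda$ is a positive map satisfying (i). Its kernel vectors are the
images under $T_\tau$ of those of $M$, and $T_\tau\to P_0$ uniformly. Thus, with
suitable phases,
\[
t_p\to s_p,\qquad y_p\to y(s_p)/\|y(s_p)\|,\qquad \Lambda\to\alpha
\qquad(\tau\to0).
\]
Now (ii) and (iii) follow for small $\tau$ from Lemma \ref{l:grid}, Remark
\ref{r:open} and Lemma \ref{l:crit}. Finally,
\[
\mu_0\alpha_{10}+\mu_1\alpha_{11}=
\begin{pmatrix}\mu_1\one&-\mu_0\one\\0&0\end{pmatrix}
\]
has rank $k$ for every $(\mu_0,\mu_1)$ in the unit sphere of $\bC^2$. By
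compactness, for small $\tau$ all the matrices
$\mu_0\Lambda_{10}+\mu_1\Lambda_{11}$ have rank at least $k$. This is the first half
of (iv), and the second follows by taking adjoints.
\end{proof}

\section{Exposed merging of positive maps}

\subsection{Exposed maps with prescribed corners}
The statement on merging reads as follows.

\begin{thm}\label{t:pair}
Let $\phi_i:B(\cK_i)\to B(\cH_i)$, $i=1,2$, be arbitrary positive maps. Put
$m=\dim(\cK_1\oplus\cK_2)$, $n=\dim(\cH_1\oplus\cH_2)$, and let
$k\geq\max\{3n,9m^2\}$. Then there is an exposed nondecomposable positive map
\[
\Phi:B(\cK_1\oplus\cK_2\oplus\bC)\to B(\cH_1\oplus\cH_2\oplus\bC^{2k})
\]
of the form
\[
\Phi(X)=\begin{pmatrix}
\phi_1(X_{11})+X_{33}\one&0&*\\
0&\phi_2(X_{22})+X_{33}\one&*\\
{*}&*&*
\end{pmatrix},
\]
whose off-diagonal blocks depend only on $X_{i3}$ and $X_{3i}$, $i=1,2$.
\end{thm}

It is the case $\phi(X)=\phi_1(X_{11})\oplus\phi_2(X_{22})$ of our main theorem. In
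the same way one can merge any finite number of maps, still with a single
additional input dimension. From now on, coordinates in $\bC^{m+1}=\bC\oplus\bC^m$
are numbered $0,\dots,m$. We write $x'=(x_1,\dots,x_m)$, and
$X'=(X_{ij})_{i,j\geq1}$ for a matrix $X$ with scalar entries $X_{ij}$.

\begin{thm}\label{t:main}
Let $m\geq2$, $n\geq1$ and $k\geq\max\{3n,9m^2\}$. For every positive map
$\phi:\bM_m(\bC)\to\bM_n(\bC)$ there are operators $B,C:\bC^{2k}\to\bC^n$ and a
positive map $\Theta:\bM_{m+1}(\bC)\to\bM_{2k}(\bC)$ such that
\begin{equation}\label{e:main}
\Phi(X)=\begin{pmatrix}
\phi(X')+X_{00}\one&X_{20}B+X_{02}C\\
X_{02}B^*+X_{20}C^*&\Theta(X)
\end{pmatrix}
\end{equation}
is an exposed positive map from $\bM_{m+1}(\bC)$ into $\bM_{n+2k}(\bC)$. Moreover:
\begin{enumerate}
\item The zeros of $\Phi$ are the zeros of its corner $\phi$ and exactly $2k^2$
further pairs $(\xi_p,\zeta_p)$.
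\item The operators $\xi_p^{}\xi_p^*\otimes\zeta_p^{}\zeta_p^*$ are linearly
independent modulo $\bM_m(\bC)\otimes\bM_n(\bC)$.
\item $\Phi$ is not the sum of a $2$-positive and a $2$-copositive map. In
particular, it is nondecomposable.
\end{enumerate}
\end{thm}

The operators $B$ and $C$ will be supplied by an elementary lemma.

\begin{lem}\label{l:pencil}
Let $E,F\in\bM_{2k}(\bC)$, where $E$ is invertible and $\rank(F-\mu E)\geq k$ for
all $\mu\in\bC$. If $3n\leq k$, then there is an $n$-dimensional space $\cW$ of rows
such that $\sigma E\in\cW$ and $\sigma F\in\cW$ together imply $\sigma=0$.
\end{lem}

\begin{proof}
Let $A=E^{-1}F$ act on rows from the right. Choose a subspace $\cW_0$ of the largest
dimension $j$ for which $\cU=\cW_0+\cW_0A$ has dimension $2j$. We claim that
$3j\geq k$. This is clear if $\cU$ is the whole space. Otherwise let $\cV$ be a
complement of $\cU$. By maximality, $vA\in\cU+\bC v$ for all $v\in\cV$. So the
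operator induced by $A$ on $\cV$, by projection along $\cU$, is a scalar $\mu$. Then
$A-\mu\one$ maps $\cV+\cW_0$, which has codimension $j$, into $\cU$. Hence
$k\leq\rank(A-\mu\one)\leq3j$.

Let $\cW$ be any $n$-dimensional subspace of $\cW_0$. If $w=\sigma E$ and
$wA=\sigma F$ lie in $\cW$, then $wA\in\cW_0\cap\cW_0A=\{0\}$. As $A$ is injective on
$\cW_0$, we get $w=0$ and $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\Lambda$, $t_p$ and $y_p$ as in Theorem \ref{t:seed}. We write
$x=(x_0,x_1,u)$ with $u=(x_2,\dots,x_m)$, and we choose three further ingredients.

\emph{Operators $R_1,R_2$.} By Theorem \ref{t:seed}(iv) and Lemma \ref{l:pencil},
there are $n\times2k$ matrices $R_1,R_2$ of rank $n$ whose row spaces $\cW_1,\cW_2$
satisfy
\begin{equation}\label{e:W}
\sigma\Lambda_{11},\,\sigma\Lambda_{10}\in\cW_1\ \Rightarrow\ \sigma=0,
\qquad
\sigma\Lambda_{11},\,\sigma\Lambda_{01}\in\cW_2\ \Rightarrow\ \sigma=0 .
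\end{equation}
Put $R[x]=x_2\bar x_0R_1+x_0\bar x_2R_2$, and let $R(u)=x_2R_1+\bar x_2R_2$ be its
value for $x_0=1$.

\emph{Points $u^l$.} Let $\cP$ be the space of functions of $u\in\bC^{m-1}$ spanned
by
\[
x_i\bar x_j,\qquad x_2x_i\bar x_j,\qquad \bar x_2x_i\bar x_j
\qquad\big(i,j\in\{0,2,\dots,m\},\ x_0=1\big).
\]
Its dimension is at most $L=3m^2$. Evaluations span the dual of $\cP$, so there are
points $u^1,\dots,u^L$ at which no nonzero element of $\cP$ vanishes simultaneously.
Since $3L\leq k$, the groups $I_1,\dots,I_L$ are defined. Put $u_p=u^l$ for
$p\in I_l$, $l\leq L$, and $u_p=0$ for all other $p\in I$.

\emph{Operators $U_j$.} By Theorem \ref{t:seed}(ii) there are
$U_2,\dots,U_m\in\bM_{2k}(\bC)$ with
\begin{equation}\label{e:U}
\big(\la y_p,U_jy_p\ra\big)_{j=2}^m=u_p,\qquad p\in I.
\end{equation}

For $\eps\in\bR$ and Hermitian $Q\in\bM_{2k}(\bC)$ we now define
\begin{align*}
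\Theta_{\eps,Q}[x]&=\Lambda[x_0,x_1]+\|u\|^2\one+|x_0|^2Q
-\eps\sum_{j=2}^m\big(x_0\bar x_jU_j+x_j\bar x_0U_j^*\big),\\
\Phi_{\eps,Q}[x]&=\begin{pmatrix}
|x_0|^2\one+\eps\phi[x']&-\eps R[x]\\
-\eps R[x]^*&\Theta_{\eps,Q}[x]
\end{pmatrix}.
\end{align*}
Vectors of $\bC^n\oplus\bC^{2k}$ are written as $(h,y)$. The argument consists of
four observations.

\begin{step}\label{o:pos}
For small $\eps>0$ there is $Q(\eps)$ such that $\Phi_\eps=\Phi_{\eps,Q(\eps)}$ is
positive. Its zeros are those of the corner $\phi$ and the pairs
\[
\cZ_\eps=\Big(\big(1,t_p(\eps),u_p(\eps)\big),\
\big(h_p(\eps),y_p(\eps)\big)\Big)_{p\in I},
\]
at which the kernels are one-dimensional. As $\eps\to0$, these pairs tend to
$((1,t_p,0),(0,y_p))$.
\end{step}

\begin{proof}
We have
\[
\Phi_{0,0}[x]=|x_0|^2\one\oplus\big(\Lambda[x_0,x_1]+\|u\|^2\one\big).
\]
The second summand is positive definite on projective space, except at the points
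$[1:t_p:0]$. Near such a point, the least eigenvalue of $\Phi_{0,0}[1,t,u]$ is that
of $\Lambda[1,t]$ plus $\|u\|^2$. So these points are simple contacts, with kernel
vectors $(0,y_p)$. Fix $\delta>0$ smaller than all the numbers
$(1+|t_p|^2)^{-1/2}$. We apply Lemma \ref{l:pert} to $\Phi_{\eps,Q}$ on the set
$|x_0|\geq\delta\|x\|$. Its assumption (ii) holds by Theorem \ref{t:seed}(ii). We
obtain $Q(\eps)\to0$, positivity on this set, and the zeros $\cZ_\eps$.

It remains to consider unit vectors $x$ with $|x_0|\leq\delta$. By compactness there
is $c>0$ such that $\Theta_{\eps,Q(\eps)}[x]\geq c\one$ for all these $x$ and all
small $\eps$. Also $\|R[x]\|\leq\kappa|x_0|$, where $\kappa=\|R_1\|+\|R_2\|$. Hence
\[
2\eps\,|\la h,R[x]y\ra|\leq\tfrac12|x_0|^2\|h\|^2+2\eps^2\kappa^2\|y\|^2 .
\]
If $4\eps^2\kappa^2\leq c$, it follows that
\[
\big\la(h,y),\Phi_\eps[x](h,y)\big\ra\geq
\tfrac12|x_0|^2\|h\|^2+\tfrac c2\|y\|^2+\eps\la h,\phi[x']h\ra\geq0 .
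\]
At a zero we must have $y=0$, then $x_0=0$, and $\phi[x']h=0$. Conversely, these
conditions give a zero.
\end{proof}

\begin{step}\label{o:limit}
As $\eps\to0$,
\[
\eps^{-1}u_p(\eps)\to u_p,\qquad\qquad \eps^{-2}h_p(\eps)\to R(u_p)y_p .
\]
\end{step}

\begin{proof}
Let $(x,(h,y))$ be the $p$-th member of $\cZ_\eps$. With $(h,y)$ fixed, the
nonnegative function $\la(h,y),\Phi_\eps[\,\cdot\,](h,y)\ra$ vanishes at $x$. So its
derivative with respect to $\bar x_j$ vanishes there. For $j\geq2$ this reads
\[
x_j\|y\|^2-\eps\la y,U_jy\ra+O(\eps\|h\|)=0 .
\]
Since $h\to0$, $y\to y_p$ and $\|y_p\|=1$, the first limit follows from
\eqref{e:U}. The first block row of the equation $\Phi_\eps[x](h,y)=0$ gives
\[
h=\eps\,(\one+\eps\phi[x'])^{-1}R(u_p(\eps))\,y .
\]
As $R(u)$ is real linear in $u$, the second limit follows from the first.
\end{proof}

Thus, after the invertible changes of variables $u\mapsto\eps^{-1}u$ and
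$h\mapsto\eps^{-2}h$, the family $\cZ_\eps$ converges to
\[
\cZ=\Big((1,t_p,u_p),\ \big(R(u_p)y_p,\,y_p\big)\Big)_{p\in I}.
\]
Note that $\cZ$ does not depend on $\phi$.

\begin{step}\label{o:rel}
$\dim\cR(\cZ)\leq n+2k$.
\end{step}

\begin{proof}
Write a relation as $(a[x],r[x])$, with rows of lengths $n$ and $2k$. Throughout we
take $x=(1,t,u)$. Put
\[
\rho(t,u)=a[x]R(u)+r[x].
\]
This is a combination of $1,t,\bar t,t\bar t$, and its coefficients are rows with
entries in $\cP$. For $l\leq L$ we have $\rho(t_p,u^l)y_p=0$ for all $p\in I_l$. By
Theorem \ref{t:seed}(iii), $\rho(\cdot,u^l)$ belongs to the space of functions
$t\mapsto\sigma\Lambda[1,t]$. Apply to $\rho(\cdot,u)$ any linear functional which
annihilates this space. The result is an element of $\cP$ vanishing at
$u^1,\dots,u^L$, hence identically. Therefore, for every $u$ there is a row
$\sigma(u)$ such that
\begin{equation}\label{e:rho}
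\rho(t,u)=\sigma(u)\Lambda[1,t],\qquad t\in\bC .
\end{equation}
The coefficients of $t\bar t$ give $a_{11}R(u)+r_{11}=\sigma(u)\Lambda_{11}$. Since
$\Lambda_{11}$ is invertible,
$\sigma(u)=\sigma_0+x_2\sigma_1+\bar x_2\sigma_2$ with constant rows $\sigma_i$.
Now \eqref{e:rho} becomes
\begin{multline}\label{e:id}
\big(r[x]-\sigma_0\Lambda[1,x_1]\big)
+x_2\big(a[x]R_1-\sigma_1\Lambda[1,x_1]\big)\\
+\bar x_2\big(a[x]R_2-\sigma_2\Lambda[1,x_1]\big)=0,
\end{multline}
an identity of polynomials in $x_1,\dots,x_m,\bar x_1,\dots,\bar x_m$.

Set $\Lambda_{ij}=0$ if $i\geq2$ or $j\geq2$. Monomials of degree two in the unbarred
variables occur only in the second term of \eqref{e:id}. Their coefficients give
\[
a_{ij}R_1=\sigma_1\Lambda_{ij}\qquad(i\geq1,\ j\geq0).
\]
In particular, $\sigma_1\Lambda_{11}$ and $\sigma_1\Lambda_{10}$ lie in $\cW_1$, so
$\sigma_1=0$ by \eqref{e:W}. As $R_1$ has rank $n$, we get $a_{ij}=0$ for $i\geq1$.
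Likewise, the monomials of degree two in the barred variables give
$a_{ij}R_2=\sigma_2\Lambda_{ij}$ for $i\geq0$, $j\geq1$. Hence $\sigma_2=0$ and
$a_{ij}=0$ for $j\geq1$. We are left with
\[
a[x]=a_{00},\qquad r[x]=\sigma_0\Lambda[1,t]-a_{00}R(u).
\]
So the relation is determined linearly by $(a_{00},\sigma_0)$.
\end{proof}

\begin{step}\label{o:rigid}
The family $(R(u_p)y_p,y_p)_{p\in I}$ is rigid.
\end{step}

\begin{proof}
Let all these vectors be eigenvectors of $S$. For $l\leq L$ consider the graph
$\Gamma_l=\{(R(u^l)y,y):y\in\bC^{2k}\}$. Since $(y_p)_{p\in I_l}$ is rigid,
$\Gamma_l$ is spanned by eigenvectors of $S$, and $S$ acts on it as a scalar. Any
two of these graphs have a nonzero intersection, because $4k>n+2k$. So the scalars
coincide.

It remains to see that the graphs span $\bC^n\oplus\bC^{2k}$. If a constant row
$(a,r)$ annihilates all of them, then $aR(u)+r$ vanishes at $u^1,\dots,u^L$. Its
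entries lie in $\cP$, so it vanishes identically. Thus $r=0$ and $aR_1=0$, whence
$a=0$.
\end{proof}

We can now finish. By Observations \ref{o:limit}--\ref{o:rigid} and Remark
\ref{r:open}, for small $\eps>0$ we have $\dim\cR(\cZ_\eps)\leq n+2k$, and the second
components of $\cZ_\eps$ form a rigid family. By Observation \ref{o:pos},
$\Phi_\eps[1,t,u]$ is invertible for all but finitely many $(t,u)$. Lemma
\ref{l:crit} shows that $\Phi_\eps$ is exposed. Fix such an $\eps$, so small that the
matrices $y_p(\eps)y_p(\eps)^*$ are still linearly independent, and put
\[
\Phi(X)=\eps^{-1}\Phi_\eps(DXD),\qquad D=\diag(\sqrt\eps,1,\dots,1).
\]
This operation is a linear automorphism of the cone of positive maps, so $\Phi$ is
exposed. It has the form \eqref{e:main} with $B=-\sqrt\eps R_1$ and
$C=-\sqrt\eps R_2$.

Assertion (1) follows from Observation \ref{o:pos}. For (2), compress to the subspace
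$\bC e_0\otimes\bC^{2k}$. This annihilates $\bM_m(\bC)\otimes\bM_n(\bC)$ and sends
$\xi_p^{}\xi_p^*\otimes\zeta_p^{}\zeta_p^*$ to a nonzero multiple of
$y_p(\eps)y_p(\eps)^*$.

For (3) we use the theorem of \cite{M1} that an extremal positive map which is
$2$-positive is completely positive. If (3) failed, then by extremality $\Phi$, or
its composition with the transposition, would be $2$-positive and hence completely
positive. By the Kraus decomposition and extremality, $\Phi$ would be of the form
\eqref{e:ad}. Then $\rank\Phi[x]\leq1$ for all $x$, whereas $\Phi[x]$ is invertible
for generic $x$.
\end{proof}

\subsection{Necessity of the additional dimensions}
The input dimension in Theorem \ref{t:main} is optimal. The reason is the
nonextendibility of representations \cite{W2}, for which we include a direct
argument.

\begin{prop}\label{p:sharp}
\begin{enumerate}
\item For $m\geq2$, the map $X\mapsto X\oplus X$ on $\bM_m(\bC)$ is not a corner of
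an extremal positive map from $\bM_m(\bC)$ into $\bM_N(\bC)$, for any $N$.
\item The trace $\bM_2(\bC)\to\bC$ is not a corner of an extremal positive map from
$\bM_3(\bC)$ into $\bM_2(\bC)$. So one additional dimension on each side is not
always enough.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\Psi$ is such a map. The identity is also a corner of $\Psi$, so in
suitable bases
\[
\Psi[x]=\begin{pmatrix}xx^*&b[x]^*\\ b[x]&g[x]\end{pmatrix}.
\]
Positivity implies that $b[x]$ vanishes on $x^\perp$. Hence its columns satisfy
$\bar x_jb_i[x]=\bar x_ib_j[x]$. Since $m\geq2$, the polynomial $b_i[x]$ is divisible
by $\bar x_i$, and the quotient is linear in $x$ and independent of $i$. Thus
$b[x]=Sxx^*$ for a matrix $S$, and
\[
\begin{pmatrix}\one&0\\-S&\one\end{pmatrix}\Psi[x]
\begin{pmatrix}\one&-S^*\\0&\one\end{pmatrix}
=xx^*\oplus\big(g[x]-Sxx^*S^*\big).
\]
By extremality the second summand is zero. Then $\rank\Psi[x]\leq1$, which is
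impossible for a map with corner $X\oplus X$.

(2) All positive maps from $\bM_2(\bC)$ into $\bM_3(\bC)$ are decomposable
\cite{W1}, and so are their adjoints. Hence an extremal map from $\bM_3(\bC)$ into
$\bM_2(\bC)$ is of the form \eqref{e:ad}. Its scalar corners are of the form
$xx^*\mapsto|\la v,x\ra|^2$, and the trace is not.
\end{proof}

\begin{remark}\label{r:MR}
Theorem \ref{t:pair} fails for mergings in the original sense of \cite{MR}. Let
$\phi_1$ be extremal and nondecomposable. In a positive merging, the first block is
coupled to the rest by operators $B_1,C_1$ for which
$X\mapsto\phi_1(X)-B_1XB_1^*-C_1X^{\mathrm t}C_1^*$ is positive
\cite[Corollary 3.10]{MR}. This forces $B_1=C_1=0$. The merging is then a direct sum
of two nonzero positive maps, so it is not extremal.
\end{remark}

\section{Applications}

\subsection{Faces of the cone of separable operators}
If $\Phi$ is exposed, then $\{\Phi\}'$ is a maximal proper face (cf.\ \cite{HK2}).
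Indeed, a proper face containing it lies in $\{\Psi\}'$ for some nonzero positive map
$\Psi$, and $\Psi$ must be a multiple of $\Phi$.

\begin{cor}\label{c:faces}
Let $m,n,k$ be as in Theorem \ref{t:main}, and let $F$ be any exposed face of
$\bS(\bC^m,\bC^n)$, possibly $\{0\}$ or the whole cone. Then
$\bS(\bC^{m+1},\bC^{n+2k})$ has a maximal face which is the direct sum of $F$ and a
simplicial cone with $2k^2$ extremal rays.
\end{cor}

\begin{proof}
Write $F=\{\phi\}'$ and take $\{\Phi\}'$. By Theorem \ref{t:main}(1) it is generated
by $F$ and $2k^2$ product operators, and by (2) the sum is direct.
\end{proof}

The \emph{length} of a separable state is the least number of pure product states
in a decomposition of it. Ha and Kye \cite{HK3} found states of length $10$ on
$\bC^2\otimes\bC^4$, which exceeds the dimension of the space. Theorem \ref{t:seed}
shows that the largest length on $\bC^2\otimes\bC^{2k}$ is of order $k^2$, the order
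of the Carath\'eodory bound $16k^2$. Grids of zeros are used for a similar purpose in
the moment problem \cite{dDK}.

\begin{cor}
For every $k\geq3$ there is a separable state on $\bC^2\otimes\bC^{2k}$ of length
$2k^2$ whose decomposition into pure product states is unique.
\end{cor}

\begin{proof}
Take the uniform mixture of the $2k^2$ product states given by the zeros of
$\Lambda$. It lies in $\{\Lambda\}'$, so only these product states can occur in its
decompositions. They are linearly independent, because their second marginals are, by
Theorem \ref{t:seed}(ii).
\end{proof}

\subsection{Exposed maps with a value of rank one}
Let $\phi^*$ denote the adjoint map, defined by
$\la x,\phi^*[y]x\ra=\la y,\phi[x]y\ra$. Taking adjoints preserves positivity,
exposedness and decomposability.

\begin{cor}\label{c:rank}
Every positive map $\phi:\bM_m(\bC)\to\bM_n(\bC)$ with $n\geq2$ is a corner of an
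exposed nondecomposable map $\Psi:\bM_N(\bC)\to\bM_{n+1}(\bC)$, for some $N$, which
sends a one-dimensional projection to a one-dimensional projection. In addition,
$\Psi[y]$ and $\Psi^*[x]$ are invertible for generic $y$ and $x$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main} to the map $\phi^*\oplus0$ from $\bM_n(\bC)$ into
$\bM_{m+1}(\bC)$, and let $\Psi=\Phi^*$. If $h$ is the last basis vector of
$\bC^{m+1}$, then \eqref{e:main} gives $\la(h,0),\Phi[x](h,0)\ra=|x_0|^2$. That is,
$\Psi[(h,0)]=e_0^{}e_0^*$. The last claim follows from Theorem \ref{t:main}(1).
\end{proof}

\section{Final remarks}

In \cite[Section 6]{MR} it is suggested that extremal maps which take a value of rank
one at a one-dimensional projection should typically be variations of the exposed
mergings constructed there. The suggestion is informal, but Corollary \ref{c:rank}
limits what it can mean: any family containing all such maps has every positive map
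among its corners. Moreover, by the list of zeros in \cite[Section 4.1]{MR}, those
mergings send every rank one operator to a singular one. So the maps of Corollary
\ref{c:rank} cannot be obtained from them by invertible congruences, transposition
and taking adjoints.

For a pair of maps \eqref{e:ad}, the theorem of \cite{MR} gives a closed formula and a
smaller range, and we do not recover these features. Our maps involve two small
parameters and two Hermitian matrices provided by the implicit function theorem. We
have not determined the least $N$ such that every positive map from $\bM_m(\bC)$ into
$\bM_n(\bC)$ is a corner of an exposed map from $\bM_{m+1}(\bC)$ into $\bM_N(\bC)$.
Theorem \ref{t:main} gives $N\leq n+\max\{6n,18m^2\}$, while Proposition
\ref{p:sharp} shows that $N=n+1$ can fail.

\end{document}
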